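\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathscr F}
\newcommand{\Ros}{\mathcal R_p}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\frac1{|#1|}\int_{#1}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{The Hardy--Littlewood maximal theorem in weighted Hardy spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

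\begin{document}
\begin{abstract}
We determine the weights for which the Hardy--Littlewood maximal
theorem for analytic functions holds in $L^p(w)$, $0<p<\infty$.
The radial maximal inequality is equivalent to the uniform
boundedness of the Abel means, and hence to Rosenblum's condition
of 1962, which admits non-doubling weights. The nontangential
inequality is equivalent to $A_\infty$. Both results are proved for
matrix weights.
\end{abstract}

\maketitle

\section{Introduction}

Our theorems concern matrix weights of any size. Since the problem
is already present for scalar weights, we describe that case first.

Put $\T=\R/\mathbb Z$. By means of $z\mapsto e^{2\pi iz}$, we view
analytic functions in the disc as $1$-periodic functions in the upper
half-plane $\HH$. Thus an \emph{analytic polynomial} is a finite sum
$\sum_{n\geq0}c_ne^{2\pi inz}$, its Abel means are the functions
$F(\cdot+it)$, and the center of the disc is $i\infty$. Let
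$\Gamma_\alpha=\{y+it:t>0,\ |y|\leq\alpha t\}$, and let
\[
 RF(x)=\sup_{t>0}|F(x+it)|,\qquad
 N_\alpha F(x)=\sup_{\zeta\in\Gamma_\alpha}|F(x+\zeta)|
\]
be the radial and nontangential maximal functions. Hardy and
Littlewood~\cite{HL} proved that both are bounded from $H^p$ to $L^p$
for all $p>0$. The weighted problem is to describe the finite measures
$\mu$ on $\T$ such that, for all analytic polynomials,
\begin{equation}\label{eq:radial}
 \int_\T(RF)^p\,d\mu\leq C\int_\T|F|^p\,d\mu,
\end{equation}
and to do the same for $N_\alpha$. An obvious necessary condition is
\begin{equation}\label{eq:abel}
 \sup_{t>0}\int_\T|F(x+it)|^p\,d\mu(x)\leq C\int_\T|F|^p\,d\mu.
\end{equation}

In 1962, Rosenblum~\cite{Ro} studied the Abel means both on $L^p(\mu)$
and on its analytic subspace. For $p\geq1$ he showed that
\eqref{eq:abel} holds exactly when $d\mu=w\,dx$, $\log w\in L^1(\T)$,
and $w$ satisfies a condition equivalent to
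\begin{equation}\label{eq:scalar-R}
 \av I w(x)\exp\bigl(-P_{|I|}*\log w(x)\bigr)\,dx\leq K
 \qquad\text{for every interval }I.
\end{equation}
Here $P_t$ is the Poisson kernel of $\HH$. For the full space
$L^p(\mu)$, $1<p<\infty$, Muckenhoupt~\cite{Mu} proved ten years later
that bounded Abel means force the maximal inequality, both being
equivalent to $A_p$. The analytic counterpart of his theorem would say
that \eqref{eq:abel} implies \eqref{eq:radial}. We have not seen this
question recorded as a formal conjecture, but to our knowledge it has
remained unanswered, as has the problem for $N_\alpha$.

The known sufficient condition for both maximal inequalities is
$w\in A_\infty$. It follows from Muckenhoupt's theorem applied to a
small power of $|F|$, and it underlies the classical theory of weighted
Hardy spaces~\cite{GW,GC,ST}. Abakumov, Doubtsov and Rutsky~\cite{ADR}
recently treated general lattices; for $L^p(w)$ their hypothesis is
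again $A_\infty$. Wheeden~\cite{Wh} compared $RF$ and $N_\alpha F$ for
doubling measures. Related work includes the weighted theory of the
geometric maximal operator~\cite{SW,YM}, Abel summability in prediction
theory~\cite{HKW}, and real-variable Hardy spaces with matrix
weights~\cite{BCYY}.

Condition \eqref{eq:scalar-R} lies beyond the $A_\infty$ theory.
It involves a nonlocal tail of $\log w$, and it allows $w$ to vanish to
infinite order. The task is to control all scales simultaneously from a
hypothesis on one scale at a time, without doubling.

A \emph{matrix weight} is an integrable function $W$ on $\T$ with values
in the nonnegative $d\times d$ matrices, such that $\int_\T W$ is
invertible. Fix $0<p<\infty$ and put $V=W^{1/p}$. For $\C^d$-valued $F$,
set $\|F\|_{p,W}=\||VF|\|_{L^p(\T)}$ and, as in~\cite{CG,Go}, place the
weight inside the supremum:
\[
 R_WF(x)=\sup_{t>0}|V(x)F(x+it)|,\qquad
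 N_{\alpha,W}F(x)=\sup_{\zeta\in\Gamma_\alpha}|V(x)F(x+\zeta)|.
\]
If $\log\det W\in L^1(\T)$, there is an outer matrix function $\Theta$
with $\Theta^*\Theta=V^2$ on $\T$. We write $W\in\Ros$ if, in addition,
\begin{equation}\label{eq:R}
 \av I\bigl\|\Theta(x)\Theta(x+i|I|)^{-1}\bigr\|^p\,dx\leq K
 \qquad\text{for every interval }I.
\end{equation}
For $d=1$ this is \eqref{eq:scalar-R}.

\begin{theorem}\label{thm:radial}
Let $0<p<\infty$ and let $W$ be a matrix weight. The following are
equivalent, where $F$ ranges over the $\C^d$-valued analytic polynomials:
\begin{enumerate}
\item $\sup_{t>0}\|F(\cdot+it)\|_{p,W}\leq C\|F\|_{p,W}$;
\item $W\in\Ros$;
\item $\|R_WF\|_{L^p(\T)}\leq C\|F\|_{p,W}$.
\end{enumerate}
The constant in \textup{(3)} depends only on $p$, $d$ and $K$.
\end{theorem}

For cones the answer is different. The class $A_{p,\infty}$ of Nazarov,
Treil and Volberg~\cite{NT,Vo}, in the formulation of~\cite{BHYY},
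consists of the almost everywhere invertible matrix weights with
\begin{equation}\label{eq:Apinfty}
 \sup_I\av I\log^+\left(\av I\|V(x)V(y)^{-1}\|^p\,dx\right)dy<\infty.
\end{equation}
For $d=1$ this class is $A_\infty$; see~\cite{Hr}.

\begin{theorem}\label{thm:cones}
Let $0<p<\infty$ and let $W$ be a matrix weight. With $F$ as above,
the following are equivalent:
\begin{enumerate}
\item $\sup_{\zeta\in\Gamma_\alpha}\|F(\cdot+\zeta)\|_{p,W}
       \leq C\|F\|_{p,W}$ for some $\alpha>0$;
\item $W\in A_{p,\infty}$;
\item $\|N_{\alpha,W}F\|_{L^p(\T)}\leq C_\alpha\|F\|_{p,W}$ for some,
or for every, $\alpha>0$.
\end{enumerate}
\end{theorem}

The scalar case gives a complete solution of the problem stated above.

\begin{corollary}\label{cor:scalar}
Let $\mu\neq0$ be a finite positive Borel measure on $\T$, and let
$0<p<\infty$. Then \eqref{eq:radial} holds if and only if
\eqref{eq:abel} holds, and if and only if $d\mu=w\,dx$ with
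$\log w\in L^1(\T)$ and \eqref{eq:scalar-R}. For any $\alpha>0$, the
inequality \eqref{eq:radial} with $N_\alpha$ in place of $R$ holds if
and only if $d\mu=w\,dx$ with $w\in A_\infty$. The second class of
measures is strictly smaller than the first.
\end{corollary}

\subsection{Idea of the proof}

The main object is the quotient
\[
 T_x(s,t)=\Theta(x+is)\Theta(x+it)^{-1},\qquad 0\leq s\leq t.
\]

\medskip
\noindent\emph{From the maximal function to a testing estimate.}
If $G=\Theta F$, then $G$ belongs to the unweighted Hardy space and
$|V(x)F(x+it)|=|T_x(0,t)G(x+it)|$. As in Sawyer's two-weight
theorem~\cite{Sa}, it is enough to show that
\begin{equation}\label{eq:testing}
 \av Q\sup_{0<t\leq|Q|}\|T_x(0,t)\|^p\,dx\leq C
\end{equation}
for dyadic $Q$. Condition \eqref{eq:R} is this estimate at the single
height $t=|Q|$.

\medskip
\noindent\emph{Two kinds of scales.}
Let $d=1$. The steps $T_x(t,2t)$ are uniformly bounded, but their
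products might grow. If a step is very small, it is harmless, since
consecutive small steps give geometric decay. If a step is not small,
then an analytic quotient of two translates of $\Theta$ is bounded
below at one point. That quotient is then bounded above and below on
most vertical segments under the point, and so are all later products.
We therefore stop at the first step that is not small. A similar
separation into geometrically summable scales and stopping intervals
with a small tail is used by Lerner and Ombrosi~\cite{LO} for the $C_p$
condition.

\medskip
\noindent\emph{Induction on the rank.}
A matrix step may contract some directions strongly and preserve
others. We measure this by exterior powers. If the $k$th exterior power
of a step is not small, then $k$ directions survive along most vertical
segments. The products stay bounded for as long as the $(k+1)$st
exterior powers of the steps remain small. When this fails, we start
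again with $k+1$ directions. There can be at most $d$ such restarts.

\medskip
\noindent\emph{From most points to whole intervals.}
The induction bounds the products outside a set of small measure.
To iterate, we need a bound at every point of a stopping interval,
although $\Theta$ may vary enormously across that interval.
Subharmonicity supplies this bound.

\medskip
\noindent\emph{Cones.}
If all translations in a cone are bounded, then $\log|\det\Theta|$ is
almost increasing in a sector of directions. A rescaling argument shows
that it must be a Bloch function, and this yields $A_{p,\infty}$.

\medskip
\noindent\emph{Organization of the paper.}
After the preliminaries in Section~\ref{sec:prelim}, we study a single
translation in Section~\ref{sec:single}. The induction on the rank
occupies Section~\ref{sec:rank}, and \eqref{eq:testing} is proved in
Section~\ref{sec:testing}. Theorems~\ref{thm:radial}
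and~\ref{thm:cones} are completed in Sections~\ref{sec:completion}
and~\ref{sec:cones}. Section~\ref{sec:remarks} records some
consequences, and Appendix~\ref{app:example} exhibits a non-doubling
weight satisfying \eqref{eq:scalar-R}.

\section{Preliminary facts}\label{sec:prelim}

Functions on $\T$ are regarded as periodic functions on $\R$, and
intervals are bounded subintervals of $\R$. We use the standard dyadic
intervals; $\widehat I$ is the parent of $I$, and $aI$ is the concentric
interval of length $a|I|$. We write $P[g](x+it)=P_t*g(x)$, where
$P_t(x)=t/(\pi(x^2+t^2))$. Matrix norms are operator norms. The norm
$\|\wedge^kB\|$ of the $k$th exterior power is the product of the $k$
largest singular values of $B$, with $\|\wedge^0B\|=1$ and
$\|\wedge^{d+1}B\|=0$.

The spaces $H^p$ and the Smirnov class $N^+$ are those of the disc;
see~\cite{Du}. If $Z$ is a matrix function with entries in $N^+$,
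then $\log\|Z\|$ is subharmonic and
\begin{equation}\label{eq:majorant}
 \log\|Z(z)\|\leq P[\log^+\|Z\|](z),\qquad
 \|Z(z)\|^p\leq P[\|Z\|^p](z).
\end{equation}
This follows from the scalar case applied to $\langle Zv,v'\rangle$.

We use the Wiener--Masani factorization~\cite{WM} in the following
form. If $V\geq0$, $\|V\|\in L^p(\T)$ and $\log\det V\in L^1(\T)$, then
there is a matrix function $\Theta$ with entries in $H^p$ such that
$\Theta^*\Theta=V^2$ almost everywhere and $\det\Theta$ is outer.
It is unique up to a constant unitary factor on the left. To reduce to
the classical statement, factor the bounded function
$V^2/(1+\|V\|)^2$ and multiply by the scalar outer function of modulus
$1+\|V\|$. The entries of $\Theta^{-1}$ lie in $N^+$ and are bounded on
$\{\im z\geq\varepsilon\}$ for every $\varepsilon>0$. Also,
$|\Theta(x)v|=|V(x)v|$ for almost every $x$ and all $v\in\C^d$.

If $Q$ is an interval of length $\ell$, $x_0\in Q$ and $g\geq0$, then
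\begin{equation}\label{eq:weak}
 \Bigl|\Bigl\{x\in Q:g(x)+\sup_{s\leq\ell}P_s*g(x)>\lambda\Bigr\}\Bigr|
 \leq\frac{C\ell}{\lambda}\,P_\ell*g(x_0).
\end{equation}
Indeed, the weak type $(1,1)$ inequality applies to $g\one_{3Q}$, and
the Poisson integrals of the remaining part are at most
$CP_\ell*g(x_0)$ on $Q$. We need an extension to superharmonic
functions. It is a discrete relative of Hall's lemma
\cite[Chapter~12]{Du}.

\begin{lemma}\label{lem:hall}
Let $v\geq0$ be continuous and superharmonic in $\HH$. If $Q$ is an
interval of length $\ell$ and $x_0\in Q$, then
\[
 \Bigl|\Bigl\{x\in Q:\sup_{n\geq1}v(x+i2^{-n}\ell)>\lambda\Bigr\}\Bigr|
 \leq\frac{C\ell}{\lambda}\,v(x_0+i\ell).
\]
\end{lemma}

\begin{proof}
Put $s_n=2^{-n}\ell$ and $v_n=v(\cdot+is_n)$. Since $v$ is nonnegative
and superharmonic, $e_n=v_n-P_{s_n-s_{n+1}}*v_{n+1}\geq0$.
For $0\leq n<N$, the semigroup property gives
\[
 v_n=e_n+\sum_{m=n+1}^{N-1}P_{s_n-s_m}*e_m+P_{s_n-s_N}*v_N.
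\]
For $m>n$ we have $\frac12P_{s_n}\leq P_{s_n-s_m}\leq2P_{s_n}$.
Hence $g=v_N+\sum_{m=1}^{N-1}e_m$ satisfies
\[
 P_\ell*g(x_0)\leq2v_0(x_0),\qquad
 v_n\leq g+2P_{s_n}*g\quad(1\leq n\leq N).
\]
Apply \eqref{eq:weak} and let $N\to\infty$.
\end{proof}

\section{Translations and the outer factor}\label{sec:single}

Here we treat rays and cones together. Let $\beta\geq0$, so that
$\Gamma_0$ is the vertical ray. For $\zeta\in\HH$ put
\[
 Z_\zeta(z)=\Theta(z)\Theta(z+\zeta)^{-1}.
\]
The entries of $Z_\zeta$ belong to $H^p$. Consider the condition
\begin{equation}\label{eq:cone-condition}
 \av I\|Z_\zeta(x)\|^p\,dx\leq K
 \qquad(\zeta\in\Gamma_\beta,\ |I|=\im\zeta),
\end{equation}
where we may assume $K\geq1$. For $\beta=0$ it is \eqref{eq:R}.
The scalar radial case of the next lemma is due to Rosenblum.

\begin{lemma}\label{lem:necessity}
Suppose that $\|F(\cdot+\zeta)\|_{p,W}^p\leq A\|F\|_{p,W}^p$ for all
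$\zeta\in\Gamma_\beta$ and all analytic polynomials $F$. Then
$\log\det W\in L^1(\T)$, and \eqref{eq:cone-condition} holds with
$K=C_{p,d}A$.
\end{lemma}

\begin{proof}
The hypothesis extends to bounded analytic $F$, by Fej\'er means and
dominated convergence. It then extends to $F$ with entries in $N^+$.
To see this, apply it to $h_nF$, where $h_n$ is outer,
$|h_n|=\min(1,n/|F|)$ on $\T$ and $h_n(i\infty)>0$. Since $h_n\to1$ in
$\HH$, Fatou's lemma gives the claim.

Let $\zeta=it$ and $t\to\infty$. Since $\int_\T W$ is invertible,
$\int_\T|Vv|^p\geq c|v|^p$, and we obtain
$|F(i\infty)|\leq C\|F\|_{p,W}$. Let $\Theta_\varepsilon$ be the outer
factor of $V+\varepsilon\,\mathrm{Id}$. Testing on
$F=\Theta_\varepsilon^{-1}v$ gives
$\|\Theta_\varepsilon(i\infty)^{-1}\|\leq C$. Thus
\[
 \int_\T\log\det(V+\varepsilon\,\mathrm{Id})
 =\log|\det\Theta_\varepsilon(i\infty)|\geq-d\log C,
\]
and $\log\det W\in L^1(\T)$ by monotone convergence.

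Now let $\zeta\in\Gamma_\beta$, $t=\im\zeta=|I|$, and suppose first that
$t\leq1$. Let $x_0$ be the center of $I+\re\zeta$, and let $\phi$ be
outer with $|\phi(x)|^p=\sum_{n\in\mathbb Z}P_t(x-x_0+n)$.
Then $\int_\T|\phi|^p=1$. For $x\in I$, a change of scale shows that
\[
 \log|\phi(x+\zeta)|^p
 \geq\int_\R P_t(x+\re\zeta-y)\log P_t(y-x_0)\,dy\geq\log\frac ct,
\]
with an absolute $c>0$. The choice $F=\phi\,\Theta^{-1}v$ therefore gives
\[
 \frac ct\int_I|Z_\zeta(x)v|^p\,dx\leq A|v|^p.
\]
Sum over an orthonormal basis. If $t>1$, take $\phi=1$ and note that the
average over $I$ of a nonnegative periodic function is at most twice its
integral over $\T$.
\end{proof}

\begin{lemma}\label{lem:step}
Assume \eqref{eq:cone-condition}, and put $C_0=(2K)^{1/p}$.
If $\zeta\in\Gamma_\beta$ and $\im z\geq\im\zeta$, then
\begin{equation}\label{eq:step-general}
 P[\|Z_\zeta\|^p](z)\leq2K,\qquad \|Z_\zeta(z)\|\leq C_0.
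\end{equation}
In particular,
\begin{equation}\label{eq:step}
 \|T_x(s,t)\|\leq C_0\qquad(0<s\leq t\leq2s).
\end{equation}
Moreover, $\|T_x(1,t)\|^p\leq4K$ for all $t\geq1$.
\end{lemma}

\begin{proof}
Let $z=x+is$ and $\tau=\im\zeta\leq s$. Tile $\R$ by intervals $I_j$ of
length $\tau$, with an endpoint at $x$. Then
$\sum_j\tau\sup_{I_j}P_s(x-\cdot)\leq1+2\tau P_s(0)\leq2$.
This and \eqref{eq:majorant} prove \eqref{eq:step-general}, and
\eqref{eq:step} follows from $T_x(s,t)=Z_{i(t-s)}(x+is)$.
For $t>2$, periodicity and \eqref{eq:cone-condition} give
$\int_\T\|Z_{i(t-1)}\|^p\leq2K$. The same argument with intervals of
length one proves the last assertion.
\end{proof}

\section{Stopping at a jump in rank}\label{sec:rank}

In this section and the next two, $W\in\Ros$, and constants may depend
on $p,d,K$. We repeatedly use the identity
\[
 T_x(s,t)=T_x(s,r)T_x(r,t)\qquad(s\leq r\leq t).
\]
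For $\ell>0$, define
\[
 \Pi_\ell(x)=\sup_{0\leq j\leq n}\|T_x(2^{-n}\ell,2^{-j}\ell)\|\geq1.
\]
Rounding $s$ up and $t$ down to heights of the form $2^{-n}\ell$, we
obtain from \eqref{eq:step}
\begin{equation}\label{eq:rounding}
 \|T_x(s,t)\|\leq C_0^2\,\Pi_\ell(x)\qquad(0<s\leq t\leq2\ell).
\end{equation}
Our goal is to bound $\Pi_{|Q|}$ on most of $Q$. We first consider the
products that start at the top of $Q$.

\begin{lemma}\label{lem:survive}
For $0\leq k\leq d$ and $\delta,\eta\in(0,1)$ there is
$\lambda\geq C_0$ with the following property. Suppose that $|Q|=\ell$
and
\begin{equation}\label{eq:rank}
 \|\wedge^kT_{x_0}(\ell,2\ell)\|\geq\delta
 \qquad\text{for some }x_0\in Q.
\end{equation}
Then, for all $x\in Q$ outside a set of measure at most $\eta|Q|$ and
all $n\geq1$,
\[
 \|T_x(2^{-n}\ell,\ell)\|\leq\lambda,\qquad
 \|\wedge^kT_x(2^{-n}\ell,\ell)\|\geq\lambda^{-1}.
\]
\end{lemma}

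\begin{proof}
For $0<s\leq\ell/2$ we have
\[
 T_x(s,\ell)=Z_{i\ell/2}(x+is)\,T_x(s+\ell/2,\ell),\qquad
 Z_{i\ell}(x+is)=T_x(s,\ell)\,T_x(\ell,\ell+s).
\]
By \eqref{eq:step},
\begin{equation}\label{eq:two-quotients}
 \|T_x(s,\ell)\|\leq C_0\|Z_{i\ell/2}(x+is)\|,\qquad
 \|\wedge^kT_x(s,\ell)\|\geq C_0^{-k}\|\wedge^kZ_{i\ell}(x+is)\|.
\end{equation}
Set
\[
 v_1=P[\|Z_{i\ell/2}\|^p],\qquad
 v_2=\frac dp\,P[\|Z_{i\ell}\|^p]-\log\|\wedge^kZ_{i\ell}\|.
\]
Both functions are continuous and superharmonic, because $Z_{i\ell}$ is
analytic and invertible. Both are nonnegative, by \eqref{eq:majorant}
and $\log\|\wedge^kB\|\leq\frac dp\|B\|^p$. Since
$Z_{i\ell}(x_0+i\ell)=T_{x_0}(\ell,2\ell)$, Lemma~\ref{lem:step} and
\eqref{eq:rank} give
\[
 (v_1+v_2)(x_0+i\ell)\leq2K(1+d/p)+\log(1/\delta).
\]
Apply Lemma~\ref{lem:hall} to $v_1+v_2$. The conclusion follows from
\eqref{eq:two-quotients}, since $\|Z_{i\ell/2}\|^p\leq v_1$ and
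$\|\wedge^kZ_{i\ell}\|\geq e^{-v_2}$.
\end{proof}

For $k=d$, these two bounds control the inverses as well, and hence
the products that start at any height. For $k<d$ we use the following
algebraic fact, which is in the spirit of the avalanche principle of
Goldstein and Schlag~\cite{GS}.

\begin{lemma}\label{lem:products}
Let $0\leq k\leq d$, $\lambda\geq1$ and $\varepsilon=1/(2\lambda^{d+1})$.
Let $B_1,\dots,B_N$ be $d\times d$ matrices, and put
$X_n=B_n\cdots B_1$. Suppose that, for $1\leq n\leq N$,
\[
 \|B_n\|\leq\lambda,\quad \|X_n\|\leq\lambda,\quad
 \|\wedge^kX_n\|\geq\lambda^{-1},\quad
 \|\wedge^{k+1}B_n\|\leq\varepsilon.
\]
Then $\|B_n\cdots B_{j+1}\|\leq3\lambda^{d+2}$ for $0\leq j<n\leq N$.
\end{lemma}

\begin{proof}
Put $X_0=\mathrm{Id}$. Fix $n$, and let $e_1,\dots,e_k$ be orthonormal
right singular vectors of $X_n$ for its $k$ largest singular values.
These values are at most $\lambda$ and their product is at least
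$\lambda^{-1}$, so each is at least $\lambda^{-k}$. Given $v\in\C^d$,
write
\[
 B_nv=X_na+v',
\]
where $a$ is in the span of the $e_i$ and $v'$ is orthogonal to all the
$X_ne_i$. Then $|a|\leq\lambda^k|B_nv|\leq\lambda^{d+1}|v|$.
Since $X_ne_i=B_nX_{n-1}e_i$,
\[
 \lambda^{-1}|v'|
 \leq|B_nv\wedge X_ne_1\wedge\dots\wedge X_ne_k|
 \leq\varepsilon\lambda^k|v|.
\]
Thus $|v'|\leq|v|/2$. These statements include the cases $k=0$, where
$a=0$, and $k=d$, where $v'=0$.

Starting from $v_j=v$, decompose successively
$B_mv_{m-1}=X_ma_m+v_m$ for $j<m\leq n$. As $B_{m+1}X_m=X_{m+1}$, we get
\[
 B_n\cdots B_{j+1}v=X_n(a_{j+1}+\dots+a_n)+v_n.
\]
Here $|v_m|\leq2^{j-m}|v|$, and so $\sum_m|a_m|\leq2\lambda^{d+1}|v|$.
The lemma follows.
\end{proof}

\begin{proposition}\label{prop:measure}
For every $\eta\in(0,1)$ there is $\lambda\geq1$ such that, for every
dyadic interval $Q$,
\begin{equation}\label{eq:measure}
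 |\{x\in Q:\Pi_{|Q|}(x)>\lambda\}|\leq\eta|Q|.
\end{equation}
\end{proposition}

\begin{proof}
We prove the following by downward induction on $k$: for all
$\delta,\eta\in(0,1)$ there is $\lambda=\lambda(k,\delta,\eta)$ such
that \eqref{eq:measure} holds for every dyadic $Q$ satisfying
\eqref{eq:rank}. For $k=0$, condition \eqref{eq:rank} is automatic, so
this case is the proposition.

Let $Q$ satisfy \eqref{eq:rank}, and let $\ell=|Q|$. Apply
Lemma~\ref{lem:survive} with $\eta/2$. We obtain a constant
$\lambda_1\geq C_0$ and a set $E\subset Q$ with
$|Q\setminus E|\leq\eta|Q|/2$ on which its bounds hold. Put
\[
 B_n(x)=T_x(2^{-n}\ell,2^{-n+1}\ell),\qquad
 \varepsilon=1/(2\lambda_1^{d+1}).
\]
Then $B_n\cdots B_1=T_x(2^{-n}\ell,\ell)$, so the first three hypotheses
of Lemma~\ref{lem:products} hold for $x\in E$. Let $\F$ consist of the
maximal dyadic intervals $I\subsetneq Q$ such that
\[
 \|\wedge^{k+1}T_y(|I|,2|I|)\|\geq\varepsilon
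 \qquad\text{for some }y\in I.
\]
If $x\in E$ belongs to no interval of $\F$, the fourth hypothesis holds
for all $n$, and therefore $\Pi_\ell(x)\leq3\lambda_1^{d+2}$.
When $k=d$ the family $\F$ is empty, and this starts the induction.

Let $k<d$ and $x\in E\cap I$, where $I\in\F$ and $|I|=2^{-N}\ell$.
By maximality, Lemma~\ref{lem:products} applies to
$B_1(x),\dots,B_{N-1}(x)$. Split any product $B_n\cdots B_{j+1}$ into
the factors with indices greater than $N$, equal to $N$, and less than
$N$. This gives
\[
 \Pi_\ell(x)\leq\Pi_{|I|}(x)\cdot\lambda_1\cdot3\lambda_1^{d+2}.
\]
Each $I\in\F$ satisfies \eqref{eq:rank} with $k+1$ and $\varepsilon$.
By the induction hypothesis,
$\Pi_{|I|}\leq\lambda_2:=\lambda(k+1,\varepsilon,\eta/2)$ on $I$ outside
a set of measure at most $\eta|I|/2$. The intervals of $\F$ are
disjoint, so \eqref{eq:measure} holds with
$\lambda=3\lambda_1^{d+3}\lambda_2$.
\end{proof}

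\section{Subharmonicity and the testing estimate}\label{sec:testing}

We next turn Proposition~\ref{prop:measure} into a bound valid on
entire stopping intervals. The argument adapts the subharmonicity
method by which Fefferman and Stein~\cite{FS} pass from radial to
nontangential maximal functions.

\begin{lemma}\label{lem:stopping}
There is $\Lambda\geq1$ such that every dyadic interval $Q$ contains a
family $\F$ of disjoint dyadic intervals with
$\sum_{I\in\F}|I|\leq|Q|/2$ and the following properties:
\begin{enumerate}
\item $\|T_x(|I|,t)\|\leq\Lambda$ whenever $x\in I\in\F$ and
$|I|\leq t\leq|Q|$;
\item $\sup_{0<t\leq|Q|}\|T_x(0,t)\|\leq\Lambda$ for almost every
$x\in Q\setminus\bigcup_{I\in\F}I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\ell=|Q|$, $C_1=\log C_0$, and
\[
 \Phi(x+is)=\max_{0\leq\tau\leq\ell}\log^+\|T_x(s,s+\tau)\|.
\]
For fixed $\tau$, the matrix here is an analytic function of $x+is$.
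Thus $\Phi$ is continuous and subharmonic in $\HH$.
By \eqref{eq:step}, $\Phi(x+i\ell)\leq C_1$ and
\begin{equation}\label{eq:Phi-step}
 \Phi(x+is)\leq\Phi(x+is')+C_1\qquad(s\leq s'\leq2s).
\end{equation}
Indeed, either $s+\tau\leq s'$, or
$T_x(s,s+\tau)=T_x(s,s')T_x(s',s+\tau)$.

Take $\lambda$ from Proposition~\ref{prop:measure} with $\eta=1/320$,
and let $E=\{x\in5Q:\Pi_\ell(x)>\lambda\}$. Since $5Q$ is a union of
five dyadic intervals of length $\ell$, we have $|E|\leq\ell/64$.
By \eqref{eq:rounding},
\begin{equation}\label{eq:Phi-good}
 \Phi(x+is)\leq L:=\log(C_0^2\lambda)
 \qquad(x\in5Q\setminus E,\ 0<s\leq\ell).
\end{equation}
Let $\F$ be the family of maximal dyadic $I\subseteq Q$ with
$|E\cap4I|>|I|/4$. On these intervals the uncentered Hardy--Littlewood
maximal function of $\one_E$ exceeds $1/16$. Hence
$\sum_{I\in\F}|I|\leq32|E|\leq\ell/2$.

Call a dyadic $I\subseteq Q$ \emph{free} if it is contained in no member
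of $\F$, and put $M_I=\sup_{y\in3I}\Phi(y+i|I|)$. Then $Q$ is free and
$M_Q\leq C_1$. Let $I\subsetneq Q$ be free and $y\in3I$. Consider the
disc with center $y+i|I|$ and radius $|I|/2$. It lies above
$4I\subset3\widehat I\cap5Q$, at heights between $|I|/2$ and $3|I|/2$.
Two applications of \eqref{eq:Phi-step} show that
$\Phi\leq M_{\widehat I}+2C_1$ on this disc. The part of the disc above
$E$ has area at most $|I|^2/4$, which is less than half of the total
area. On the other part we have \eqref{eq:Phi-good}. The sub-mean value
inequality yields
\[
 M_I\leq L+\tfrac12(M_{\widehat I}+2C_1).
\]
By induction, $M_I\leq2L+2C_1$ for every free $I$.

The parent of each $I\in\F$ is free. Thus \eqref{eq:Phi-step} gives
$\Phi(x+i|I|)\leq2L+3C_1$ on $I$, which is (1) with
$\Lambda=e^{2L+3C_1}$. If $x$ belongs to no member of $\F$, then
$\|T_x(2^{-n}\ell,t)\|\leq\Lambda$ for all $n$ and all
$t\in[2^{-n}\ell,\ell]$. Letting $n\to\infty$ proves (2) wherever
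$\Theta$ has a radial limit.
\end{proof}

\begin{proposition}\label{prop:testing}
The estimate \eqref{eq:testing} holds for every dyadic interval $Q$,
with $C=2\Lambda^p(1+K)$.
\end{proposition}

\begin{proof}
Fix $h>0$, and let $\Psi_Q^h(x)$ be the supremum of $\|T_x(0,t)\|^p$
over $h\leq t\leq|Q|$, with $\Psi_Q^h=0$ if $|Q|<h$. Let $\F$ be given by
Lemma~\ref{lem:stopping}. For $x\in I\in\F$ and $t\geq|I|$, factor
$T_x(0,t)=T_x(0,|I|)T_x(|I|,t)$. Almost everywhere on $Q$ we obtain
\[
 \Psi_Q^h(x)\leq\Lambda^p+
 \sum_{I\in\F}\bigl(\Lambda^p\|T_x(0,|I|)\|^p+\Psi_I^h(x)\bigr)\one_I(x).
\]
Now \eqref{eq:R} gives
\[
 \int_Q\Psi_Q^h\leq\Lambda^p(1+K)|Q|+\sum_{I\in\F}\int_I\Psi_I^h.
\]
Since $\sum_{I\in\F}|I|\leq|Q|/2$, induction on the length of $Q$ shows
that $\int_Q\Psi_Q^h\leq2\Lambda^p(1+K)|Q|$. Let $h\to0$.
\end{proof}

\section{Carleson embedding and completion of the proof}
\label{sec:completion}

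The following estimate allows $G$ to be evaluated anywhere in a cone,
while the factor $T_x$ stays on the vertical ray. This form will also
be used for Theorem~\ref{thm:cones}.

\begin{proposition}\label{prop:embedding}
For every $\beta\geq0$ and every $\C^d$-valued $G\in H^p$,
\[
 \int_\T\sup_{y+it\in\Gamma_\beta}
       \|T_x(0,t)\|^p\,|G(x+y+it)|^p\,dx
 \leq C_{p,d,K,\beta}\int_\T|G|^p.
\]
\end{proposition}

\begin{proof}
For $t\geq1$ we have $|G(x+y+it)|^p\leq C\int_\T|G|^p$ and, by
Lemma~\ref{lem:step}, $\|T_x(0,t)\|^p\leq4K\|T_x(0,1)\|^p$.
These heights are therefore controlled by \eqref{eq:R}.

For dyadic $I\subseteq[0,1)$, put
\[
 G_I=\sup\{|G(x+y+it)|^p:x\in I,\ |I|/2<t\leq|I|,\ |y|\leq\beta t\}.
\]
Then $G_I\leq(N_{\beta+2}G)^p$ on $I$. For $m\in\mathbb Z$, let
$\mathscr Q_m$ be the family of maximal dyadic $Q\subseteq[0,1)$ with
$G_Q>2^m$. Given $x\in[0,1)$ and $t\leq1$, choose the dyadic $I\ni x$
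with $|I|/2<t\leq|I|$. If $2^m<G_I\leq2^{m+1}$, then $I$ is contained in
some $Q\in\mathscr Q_m$, and $t\leq|Q|$. Hence the supremum over
$t\leq1$ is at most
\[
 \sum_m2^{m+1}\sum_{Q\in\mathscr Q_m}
       \one_Q(x)\sup_{0<t\leq|Q|}\|T_x(0,t)\|^p.
\]
By Proposition~\ref{prop:testing}, the integral of this sum is at most
\[
 C\sum_m2^m|\{x\in\T:(N_{\beta+2}G)^p>2^m\}|
 \leq C\int_\T(N_{\beta+2}G)^p.
\]
The unweighted Hardy--Littlewood theorem finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radial}]
Clearly (3) implies (1), and (1) implies (2) by
Lemma~\ref{lem:necessity} with $\beta=0$. Assume (2), and put
$G=\Theta F$. Then $G\in H^p$, $\int_\T|G|^p=\|F\|_{p,W}^p$, and
\[
 |V(x)F(x+it)|=|T_x(0,t)G(x+it)|.
\]
Proposition~\ref{prop:embedding} with $\beta=0$ gives (3).
\end{proof}

\section{Cones and the $A_\infty$ condition}\label{sec:cones}

The key to Theorem~\ref{thm:cones} is that a one-sided bound in a sector
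of directions forces a two-sided bound. Statements of this type go back
to Cartwright~\cite{Ca}; we use a rescaling argument as in~\cite{Za}.

\begin{lemma}\label{lem:bloch}
Let $\beta>0$, and let $U=P[u]$ with real $u\in L^1(\T)$. Suppose that
\begin{equation}\label{eq:almost-increasing}
 U(z)\leq U(z+\zeta)+A
 \qquad(\zeta\in\Gamma_\beta,\ \im\zeta\leq\im z).
\end{equation}
Then $\im z\,|\nabla U(z)|$ is bounded in $\HH$.
\end{lemma}

\begin{proof}
For $\varepsilon>0$, the function $\im z\,|\nabla U(z+i\varepsilon)|$ is
periodic and tends to zero uniformly as $\im z\to0$ or $\im z\to\infty$.
It therefore attains its maximum $M_\varepsilon$ at some point
$x_\varepsilon+it_\varepsilon$. If the conclusion fails, then
$M_\varepsilon\to\infty$ as $\varepsilon\to0$. Define
\[
 U_\varepsilon(z)=
 \frac{U(x_\varepsilon+t_\varepsilon z+i\varepsilon)
       -U(x_\varepsilon+it_\varepsilon+i\varepsilon)}{M_\varepsilon}.
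\]
Then $U_\varepsilon(i)=0$ and $\im z\,|\nabla U_\varepsilon(z)|\leq1$,
with equality at $i$. Also, $U_\varepsilon$ satisfies
\eqref{eq:almost-increasing} with the constant $A/M_\varepsilon$.
A subsequence converges locally uniformly to a harmonic function $U_0$,
which satisfies \eqref{eq:almost-increasing} with $A=0$. Hence
$\partial_tU_0\geq\beta|\partial_xU_0|$.

The function $f=\partial_tU_0+i\partial_xU_0$ is analytic,
$|f(i)|=1$, and $t|f(it)|\leq1$. Since $t|f(it)|$ has a maximum at
$t=1$, we get $|f'(i)|\geq1$. On the other hand, $\re f>0$ by the minimum
principle, and $|\arg f|<\theta\pi/2$ for some $\theta<1$.
Thus $g=f^{1/\theta}$ maps $\HH$ into the right half-plane.
The Schwarz--Pick lemma gives $|g'(i)|\leq\re g(i)\leq1$, that is,
$|f'(i)|\leq\theta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cones}]
Consider the following statement:
\begin{equation}\label{eq:star}
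 \log\det W\in L^1(\T),\quad\text{and \eqref{eq:cone-condition} holds
 for some }\beta>0.
\end{equation}
Condition (3) for a single $\alpha$ implies (1), and (1) implies
\eqref{eq:star} by Lemma~\ref{lem:necessity}. We show that
\eqref{eq:star} implies (3) for every $\alpha$, and that it is
equivalent to (2).

\medskip
\noindent\emph{From \eqref{eq:star} to the maximal inequality.}
Let $U=\log|\det\Theta|$. By \eqref{eq:step-general}, $U$ satisfies
\eqref{eq:almost-increasing} with $A=d\log C_0$. Lemma~\ref{lem:bloch}
then shows that
\begin{equation}\label{eq:det}
 \bigl|\log|\det Z_\zeta(z)|\bigr|=|U(z)-U(z+\zeta)|\leq C
 \qquad(\zeta\in\Gamma_\beta,\ \im\zeta\leq\im z).
\end{equation}
Since $\|B^{-1}\|\leq\|B\|^{d-1}/|\det B|$, both $Z_\zeta(z)$ and its
inverse are uniformly bounded in this range. For $|y|\leq\beta t$ we have
\[
 \Theta(x+it)\Theta(x+y+it)^{-1}
 =Z_{it}(x+it)\,Z_{-y+it}(x+y+it)^{-1}.
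\]
After finitely many such horizontal steps, we obtain, for every
$\alpha>0$,
\begin{equation}\label{eq:horizontal}
 \|\Theta(x+it)\Theta(x+y+it)^{-1}\|\leq C_\alpha
 \qquad(|y|\leq\alpha t).
\end{equation}
With $G=\Theta F$, it follows that
\[
 |V(x)F(x+y+it)|\leq C_\alpha\|T_x(0,t)\|\,|G(x+y+it)|
 \qquad(y+it\in\Gamma_\alpha).
\]
Since \eqref{eq:star} includes $W\in\Ros$,
Proposition~\ref{prop:embedding} gives (3).

\medskip
\noindent\emph{From \eqref{eq:star} to $A_{p,\infty}$.}
Let $I$ have center $x_I$ and length $\ell$, and write $Z=Z_{i\ell}$.
For almost all $x,y\in I$, \eqref{eq:horizontal} gives
\[
 \|V(x)V(y)^{-1}\|=\|\Theta(x)\Theta(y)^{-1}\|
 \leq C\|Z(x)\|\,\|Z(y)^{-1}\|.
\]
In view of \eqref{eq:R}, it remains to bound the average of
$\log^+\|Z^{-1}\|$ over $I$. We have
\[
 \log^+\|Z^{-1}\|\leq d\log^+\|Z\|-\log|\det Z|,
\]
and $\det Z$ is outer. Thus \eqref{eq:step-general} and \eqref{eq:det}
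give
\[
 P[\log^+\|Z^{-1}\|](x_I+i\ell)
 \leq\frac{2Kd}p-\log|\det Z(x_I+i\ell)|\leq C.
\]
This proves \eqref{eq:Apinfty}.

\medskip
\noindent\emph{From $A_{p,\infty}$ to \eqref{eq:star}.}
For each interval $I$ there is a positive definite reducing matrix
$S_I$ such that $|S_Iv|^p$ is comparable to $\av I|V(x)v|^p\,dx$, with
constants depending on $p$ and $d$; see~\cite{Go} for $p>1$ and
\cite{FR} for $p\leq1$. Consequently, $\|S_IB\|^p$ is comparable to
$\av I\|V(x)B\|^p\,dx$ for every matrix $B$. Condition
\eqref{eq:Apinfty} now says that the averages of
$\log^+\|S_IV^{-1}\|$ over $I$ are bounded. In particular,
$\log\det W\in L^1(\T)$. Since
$\|S_IB\|^p\leq C2^j\|S_{2^jI}B\|^p$, we also have
\[
 \av{2^jI}\log^+\|S_IV(y)^{-1}\|\,dy\leq C(1+j)\qquad(j\geq0).
\]
Let $x\in I$, $\zeta\in\Gamma_1$ and $\im\zeta=|I|$. Applying
\eqref{eq:majorant} to $S_I\Theta^{-1}$ gives
\[
 \log\|S_I\Theta(x+\zeta)^{-1}\|\leq C\sum_{j\geq0}2^{-j}(1+j)\leq C.
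\]
Hence $\|Z_\zeta(x)\|\leq C\|V(x)S_I^{-1}\|$ on $I$. The $p$th power of
the right side has bounded average over $I$, so
\eqref{eq:cone-condition} holds with $\beta=1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:scalar}]
Each maximal inequality implies \eqref{eq:abel}. We check that
\eqref{eq:abel} forces $\mu$ to be absolutely continuous. It extends by
uniform approximation to the disc algebra. Let $E\subset\T$ be compact
with $|E|=0$. By Fatou's theorem on peak sets, there is a nonconstant $h$
in the disc algebra with $h=1$ on $E$ and $|h|<1$ elsewhere.
Apply \eqref{eq:abel} to $h^m(1-h^n)$, and let first $n\to\infty$ and
then $t\to0$. We get
\[
 \mu(E)\leq\int_\T|h|^{mp}\,d\mu\leq C\int_{\T\setminus E}|h|^{mp}\,d\mu.
\]
Letting $m\to\infty$ gives $\mu(E)=0$. Thus $d\mu=w\,dx$, and
Theorems~\ref{thm:radial} and~\ref{thm:cones} apply with $d=1$.
The last assertion is proved in Appendix~\ref{app:example}.
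\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\begin{remark}[General analytic functions]
Let $W\in\Ros$. The proof of Theorem~\ref{thm:radial} applies whenever
$\Theta F\in H^p$. Suppose that $F$ is any analytic function in the disc
with $B=\sup_{t>0}\|F(\cdot+it)\|_{p,W}<\infty$. The functions
$\Theta F(\cdot+it)$ have $H^p$ norm at most $B$ and converge locally
uniformly to $\Theta F$ as $t\to0$. Hence $\Theta F\in H^p$, and
\[
 \int_\T\sup_{t>0}|V(x)F(x+it)|^p\,dx
 \leq C\sup_{t>0}\int_\T|V(x)F(x+it)|^p\,dx.
\]
Thus the descriptions of the weighted Hardy space by boundary values,
by integral means, and by the radial maximal function agree.
For $X=L^p(w)$, this replaces the hypothesis in the first part of
\cite[Theorem~2.1]{ADR} by the optimal one.
\end{remark}

\begin{remark}[Doubling measures]
Wheeden~\cite{Wh} proved that $RF$ and $N_\alpha F$ have comparable
$L^p(\mu)$ norms when $\mu$ is doubling. By
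Corollary~\ref{cor:scalar}, a scalar weight therefore belongs to
$A_\infty$ if and only if it is doubling and satisfies Rosenblum's
condition.
\end{remark}

\begin{remark}[Ces\`aro means]
Let $p\geq1$ and $\gamma\geq0$, and let $\sigma_n^\gamma F$ be the
Ces\`aro means of order $\gamma$. For $\rho=e^{2\pi i\zeta}$,
\[
 F(\cdot+\zeta)=(1-\rho)^{\gamma+1}
 \sum_{n\geq0}\binom{n+\gamma}{n}\rho^n\sigma_n^\gamma F.
\]
If $\zeta\in\Gamma_1$, then $|1-\rho|\leq2(1-|\rho|)$, and so
$\|F(\cdot+\zeta)\|_{p,W}\leq
2^{\gamma+1}\sup_n\|\sigma_n^\gamma F\|_{p,W}$.
By Theorem~\ref{thm:cones}, uniform boundedness of the Ces\`aro means of
any order on analytic polynomials forces $W\in A_{p,\infty}$. For the
weight in the appendix, the Abel means satisfy a maximal inequality,
whereas the Ces\`aro means of every order are unbounded.
\end{remark}

\appendix
\section{Why the radial theorem cannot be reduced to $A_\infty$}
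\label{app:example}

We construct a weight that satisfies Rosenblum's condition and has a
zero of infinite order. For this weight the radial maximal inequality
holds, and the nontangential inequality fails for every positive
aperture.

\begin{proposition}
Let $L(z)=\log\bigl(2\pi/(1-e^{2\pi iz})\bigr)$, with the principal
branch, and let $w=\exp(-\re L^3)$ on $\T$. Then $w$ is bounded,
$\log w\in L^1(\T)$, and \eqref{eq:scalar-R} holds. The weight $w$ is
not doubling.
\end{proposition}

\begin{proof}
Since $L\in H^q$ for all $q<\infty$, we have $\log w\in L^1(\T)$ and
$P[\log w]=-\re L^3$. Put $L_0(z)=-\log(-iz)$. On the rectangle
$|\re z|\leq1/2$, $0\leq\im z\leq1$, we have $L=L_0+O(|z|)$, and hence
$L^3=L_0^3+O(1)$. Writing $a=\log(1/|x|)$, we find
\[
 \log w(x)=-a^3+\tfrac34\pi^2a+O(1)\qquad(0<|x|\leq1/2).
\]
Thus $w$ is bounded, and $\int_0^hw=o(h^N)$ as $h\to0$ for every $N$.
This is impossible for a doubling weight.

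We show that the integrand in \eqref{eq:scalar-R} is bounded.
This is clear for $|I|\geq1$. It remains to bound
\[
 D=\re L_0(x+it)^3-\re L_0(x)^3
\]
from above, for $0<|x|\leq1/2$ and $0<t\leq1$. We may assume
$a^2\geq2\pi^2$, since $L_0$ is bounded on the rest of this region. Put
\[
 \psi=\arctan(t/|x|),\qquad \sigma=-\log\cos\psi\geq\psi^2/2.
\]
Then $L_0(x+it)=b\pm i\varphi$, where $b=a-\sigma$ and
$\varphi=\pi/2-\psi$. Therefore
\[
 D=-\sigma(a^2+ab+b^2)+3a\bigl(\tfrac14\pi^2-\varphi^2\bigr)
   +3\sigma\varphi^2.
\]
Using $a^2+ab+b^2\geq\frac34a^2$,
$\frac14\pi^2-\varphi^2\leq\pi\psi$ and $3\varphi^2\leq\frac38a^2$,
we conclude that
\[
 D\leq-\tfrac38a^2\sigma+3\pi a\psi
  \leq-\tfrac3{16}(a\psi)^2+3\pi a\psi\leq12\pi^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADR} E. Abakumov, E. Doubtsov and D. Rutsky,
\emph{Square function characterization of Hardy-type spaces},
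arXiv:2607.21977.

\bibitem{BCYY} F. Bu, Y. Chen, D. Yang and W. Yuan,
\emph{Maximal function and atomic characterizations of matrix-weighted
Hardy spaces with their applications to boundedness of
Calder\'on--Zygmund operators}, arXiv:2501.18800.

\bibitem{BHYY} F. Bu, T. Hyt\"onen, D. Yang and W. Yuan,
\emph{New characterizations and properties of matrix $A_\infty$ weights},
arXiv:2311.05974.

\bibitem{Ca} M. L. Cartwright,
\emph{On analytic functions regular in the unit circle},
Quart. J. Math. Oxford \textbf{4} (1933), 246--257.

\bibitem{CG} M. Christ and M. Goldberg,
\emph{Vector $A_2$ weights and a Hardy--Littlewood maximal function},
Trans. Amer. Math. Soc. \textbf{353} (2001), 1995--2002.

\bibitem{Du} P. L. Duren, \emph{Theory of $H^p$ spaces},
Academic Press, New York, 1970.

\bibitem{FS} C. Fefferman and E. M. Stein,
\emph{$H^p$ spaces of several variables},
Acta Math. \textbf{129} (1972), 137--193.

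\bibitem{FR} M. Frazier and S. Roudenko,
\emph{Matrix-weighted Besov spaces and conditions of $A_p$ type for
$0<p\leq1$}, Indiana Univ. Math. J. \textbf{53} (2004), 1225--1254.

\bibitem{GC} J. Garc\'ia-Cuerva, \emph{Weighted $H^p$ spaces},
Dissertationes Math. \textbf{162} (1979).

\bibitem{Go} M. Goldberg,
\emph{Matrix $A_p$ weights via maximal functions},
Pacific J. Math. \textbf{211} (2003), 201--220.

\bibitem{GS} M. Goldstein and W. Schlag,
\emph{H\"older continuity of the integrated density of states for
quasi-periodic Schr\"odinger equations and averages of shifts of
subharmonic functions}, Ann. of Math. \textbf{154} (2001), 155--203.

\bibitem{GW} R. F. Gundy and R. L. Wheeden,
\emph{Weighted integral inequalities for the nontangential maximal
function, Lusin area integral, and Walsh--Paley series},
Studia Math. \textbf{49} (1974), 107--124.

\bibitem{HL} G. H. Hardy and J. E. Littlewood,
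\emph{A maximal theorem with function-theoretic applications},
Acta Math. \textbf{54} (1930), 81--116.

\bibitem{Hr} S. V. Hru\v{s}\v{c}ev,
\emph{A description of weights satisfying the $A_\infty$ condition of
Muckenhoupt}, Proc. Amer. Math. Soc. \textbf{90} (1984), 253--257.

\bibitem{HKW} M. L. Huang, R. A. Kerman and Y. Weit,
\emph{Abel summability of the autoregressive series for the best linear
least squares predictors}, Illinois J. Math. \textbf{41} (1997), no.~4.

\bibitem{LO} A. K. Lerner and S. Ombrosi,
\emph{The $C_p$ conjecture of Muckenhoupt}, arXiv preprint, October 2026.

\bibitem{Mu} B. Muckenhoupt,
\emph{Weighted norm inequalities for the Hardy maximal function},
Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{NT} F. Nazarov and S. Treil,
\emph{The hunt for a Bellman function: applications to estimates for
singular integral operators and to other classical problems of harmonic
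analysis}, Algebra i Analiz \textbf{8} (1996), no.~5, 32--162.

\bibitem{Ro} M. Rosenblum,
\emph{Summability of Fourier series in $L^p(d\mu)$},
Trans. Amer. Math. Soc. \textbf{105} (1962), 32--42.

\bibitem{Sa} E. T. Sawyer,
\emph{A characterization of a two-weight norm inequality for maximal
operators}, Studia Math. \textbf{75} (1982), 1--11.

\bibitem{SW} C. Sbordone and I. Wik,
\emph{Maximal functions and related weight classes},
Publ. Mat. \textbf{38} (1994), 127--155.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky,
\emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381,
Springer, Berlin, 1989.

\bibitem{Vo} A. Volberg,
\emph{Matrix $A_p$ weights via $S$-functions},
J. Amer. Math. Soc. \textbf{10} (1997), 445--466.

\bibitem{Wh} R. L. Wheeden,
\emph{On the radial and nontangential maximal functions for the disc},
Proc. Amer. Math. Soc. \textbf{42} (1974), 418--422.

\bibitem{WM} N. Wiener and P. Masani,
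\emph{The prediction theory of multivariate stochastic processes, I},
Acta Math. \textbf{98} (1957), 111--150.

\bibitem{YM} X. Yin and B. Muckenhoupt,
\emph{Weighted inequalities for the maximal geometric mean operator},
Proc. Amer. Math. Soc. \textbf{124} (1996), 75--81.

\bibitem{Za} L. Zalcman,
\emph{A heuristic principle in complex function theory},
Amer. Math. Monthly \textbf{82} (1975), 813--817.

\end{thebibliography}

\end{document}
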